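\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\num}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Representability of exact functors from vanishing in two degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be an exact functor between the derived categories of two smooth projective varieties, the first of dimension $d$. We show that $F$ is represented by a unique object on the product if the images of coherent sheaves have no extensions of degrees $-1$ and $-d$. Degree $-1$ alone guarantees representability exactly when $d\le 3$. For every variety we determine all sets of negative degrees containing $-1$ that guarantee existence, or uniqueness, of the representing object.
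\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ and $X$ be smooth projective varieties over a field, and let $d=\dim M\ge1$. An object $E\in D^b(M\times X)$ defines an exact functor $\Phi_E=p_{2*}(E\otimes p_1^*(-))$ from $D^b(M)$ to $D^b(X)$. We call $F$ \emph{representable}, with \emph{kernel} $E$, if $F\cong\Phi_E$ as exact functors. This paper asks how little one has to know about $F$ to be sure that it is representable.

Orlov \cite[Theorem 2.2]{O1} proved that a fully faithful exact functor with an adjoint is representable and has a unique kernel. Adjoints always exist \cite{BV}. The theorem has been carried over to other schemes and stacks \cite{Ka,Ba,LO,Ol,Pe}. The hypothesis on $F$ was weakened by Canonaco and Stellari \cite[Theorem 1.1]{CS1}, whose result is the closest to ours. They showed that it is enough to assume
\[
\Hom(FA,FB[j])=0\quad\text{for all coherent sheaves }A,B \tag{$V_j$}
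\]
for \emph{every} $j<0$.

Some hypothesis is needed. Kernels need not be unique \cite{CS2}, and there are exact functors with no kernel \cite{RVN,Vo,RRV}.

Our main result is Theorem 2.2 in \S2. It implies that \emph{the two conditions $(V_{-1})$ and $(V_{-d})$ already give a unique kernel}, and that $(V_{-1})$ alone gives a kernel when $d\le3$. In the theorem itself, $(V_{-1})$ is the only vanishing condition. The other hypotheses bound the dimensions of certain supports. We also show that vanishing for skyscraper sheaves alone gives a kernel that represents $F$ on objects (Theorem 2.8).

In \S3 we prove that each bound in Theorem 2.2 is optimal, on every variety $M$ and over every field. This gives the following criterion. Let $S$ be a set of negative integers containing $-1$. The conditions $(V_j)$, $j\in S$, force representability if and only if $S$ meets each interval $[-d-i,-i]$ with $2\le i\le d-2$. The requirement $-1\in S$ cannot be dropped in general, because Vologodsky's non-representable functor $i^*i_*$ in characteristic $p$ \cite{Vo} satisfies $(V_j)$ for all $j\le-2$. We do not determine the individual varieties and fields for which it can be dropped.

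The earlier proofs use vanishing in all negative degrees twice: to construct a kernel, and to extend an isomorphism of functors from sheaves to complexes. For the first step we lift $F$ on a sequence of line bundles, as in \cite{LO}. We use the standard obstruction theory for $A_\infty$-functors (compare \cite{RVN}) and a vanishing lemma proved in the Appendix. For the second step we modify the induction of \cite[Proposition 2.16]{O1}, controlling each complex by two triangles at once. The examples in \S3 adapt ideas of Rizzardo, Van den Bergh and Neeman \cite{RVN}: deform by a Hochschild class of high degree, and construct an exact section by truncations. As in \cite{RRV}, they are made geometric by Orlov's gluing construction \cite{O2}.

\section{Preliminaries}

\num{1.1.} The ground field $k$ is arbitrary, $M$ and $X$ are smooth projective $k$-schemes, and $M$ is connected of dimension $d\ge1$, with a very ample sheaf $\cO(1)$. Functors are $k$-linear, operations on complexes are derived, and sheaves are coherent unless stated otherwise. We write $\Hom^j(A,B)=\Hom(A,B[j])$, and $\cH^j$ for cohomology sheaves. The notation $D^{\le a}$, $D^{\ge a}$, $D^{[a,b]}$ refers to the standard t-structure. In $D^b(M)$ we have
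\begin{equation}
\Hom(D^{\ge0},D^{\le-d-1})=0. \tag{1}
\end{equation}
For fixed $C\in D^b(M)$ and $E\in D^b(M\times X)$, all $j$, and $a\gg0$, Serre's theorems give
\begin{gather}
\Hom^j(\cO(-a),C)=\Hom(\cO(-a),\cH^jC), \tag{2}\\
\cH^j\Phi_E(\cO(a))=p_{2*}(\cH^jE\otimes p_1^*\cO(a)). \tag{3}
\end{gather}
The support of the sheaf in (3) is $p_2(\Supp\cH^jE)$.

We use the following known results.

(A) An exact functor $F:D^b(M)\to D^b(X)$ has exact left and right adjoints $F^*$ and $F^!$ \cite{BV}. It sends all sheaves into a single $D^{[a,b]}$ \cite[Lemma 2.4]{O1}.

(B) Composites and adjoints of representable functors are representable, and the adjunctions exist at the level of kernels \cite{CW}. In particular, $\Phi_E^!\Phi_{E'}$ has a kernel $K$ with $\Hom(E,E')=\Hom(\cO_\Delta,K)$, compatibly with the induced natural transformations.

(C) The homotopy category of quasi-functors between the standard dg enhancements of $D^b(M)$ and $D^b(X)$ is equivalent to $D^b(M\times X)$. The quasi-functor corresponding to $E$ induces $\Phi_E$ \cite{To,LS}.

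\num{1.2. Lemma.} \emph{Let $C\in D^b(M)$ and $l\in\mathbb Z$. Then $\Hom^l(A,C)=0$ for all sheaves $A$ if and only if $\cH^jC=0$ for $l-d\le j\le l$.}

\begin{proof}
The ``if'' part holds because sheaves on $M$ have no $\Ext$ groups above degree $d$.

Conversely, let $Z\subset M$ be an integral closed subscheme with generic point $z$. Taking $A=\cO_Z(-a)$ with $a\gg0$ gives $\mathcal Ext^l(\cO_Z,C)=0$. Hence $\Ext^l_{\cO_{M,z}}(k(z),C_z)=0$. The dimension of this space is the multiplicity of the injective hull of $k(z)$ in the term $I^l$ of the minimal injective resolution of $C$. So $I^l=0$ and $C=I^{<l}\oplus I^{>l}$.

Suppose that $C'=I^{<l}$ is nonzero, with top cohomology in degree $t$. For a closed point $x\in\Supp\cH^tC'$, Serre duality gives $\Hom^{t+d}(\cO_x,C')=\Ext^d(\cO_x,\cH^tC')\ne0$. Therefore $t+d<l$.
\end{proof}

\num{1.3.} We say that $C\in D^b(M)$ \emph{has a gap} if $\cH^jC=0$ for $-d-1\le j\le-1$. By (1), there is then a canonical decomposition $C=C^-\oplus C^+$ with $C^-\in D^{\le-d-2}$ and $C^+\in D^{\ge0}$. Morphisms between objects with gaps respect it. For every sheaf $A$,
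\begin{equation}
\Hom(A,C)=\Hom(A,\cH^0C),\qquad \Hom^{-1}(A,C)=0. \tag{4}
\end{equation}

Let $U$ be an exact endofunctor of $D^b(M)$ that takes sheaves to objects with gaps. Let $\beta_A:A\to UA$ be natural on sheaves. Then
\begin{equation}
U(w)\beta_C=\beta_A[1]\,w\quad\text{for all sheaves $A,C$ and all }w:C\to A[1]. \tag{5}
\end{equation}
Indeed, let $0\to A\to B\to C\to0$ represent $w$. Complete $(\beta_A,\beta_B)$ to a morphism of triangles. Its third component is $\beta_C$, because $\Hom(A[1],UC)=0$.

The image of a long complex need not have a gap. If $U$ is representable, it still decomposes.

\num{1.4. Lemma.} \emph{Suppose that $U=\Phi_K$ takes sheaves to objects with gaps. Let $q:C\to P$ be a morphism from $C\in D^{\le0}$ to a sheaf. Then $UC=C_1\oplus C_2$, where $C_1\in D^{\le-d-2}$ and $U(q)$ is a direct sum of morphisms $C_1\to(UP)^-$ and $C_2\to(UP)^+$.}

\begin{proof}
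By (3), $\cH^jK=0$ for $-d-1\le j\le-1$. Let $U^-$ and $U^+$ have kernels $\tau_{<0}K$ and $\tau_{\ge0}K$, so that there are natural triangles $U^-B\to UB\to U^+B$.

If $B$ is a vector bundle, then $U^-B\in D^{\le-2}$ and $U^+B\in D^{\ge0}$. Thus $U^-B=(UB)^-$. Resolving by vector bundles, we get $U^-(D^{\le0})\subset D^{\le-d-2}$. For any sheaf $B$ we have $U^+B\in D^{\ge-d}$. So the triangle is again a truncation triangle, and $U^\pm B=(UB)^\pm$. Let $s_B:U^+B\to UB$ be the canonical section.

Now let $C_-\to C\xrightarrow{\pi}H\xrightarrow{w}C_-[1]$ be the truncation triangle, with $H=\cH^0C$. We claim that there is $s:U^+C\to UC$ such that $U(\pi)s=s_HU^+(\pi)$ and the composite of $s$ with $UC\to U^+C$ is invertible. By induction on the length of $C$, the morphism $UC_-\to U^+C_-$ has a section $s_-$. The difference $U(w)s_H-s_-[1]U^+(w)$ factors through $U^-C_-[1]$, so it vanishes by (1). Hence $s_-$ and $s_H$ extend to a morphism of triangles $(s_-,s,s_H)$. The five lemma gives the claim.

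Take $C_1=U^-C$, and $C_2=U^+C$ embedded by $s$. Since $q$ factors through $\pi$, the morphism $U(q)$ is diagonal.
\end{proof}

\num{1.5.} Fix integers $a_0<a_1<\cdots$ and put $P_n=\cO(-a_n)$. Let $\cC$ be the category with objects $P_n$ in which the space $\cC_{nm}$ of morphisms $P_m\to P_n$ is $\Hom(P_m,P_n)$ for $n<m$, is $k$ for $n=m$, and is zero otherwise. Put
\[
B_r(n,m)=\bigoplus_{n=n_0<\dots<n_r=m}\cC_{n_0n_1}\otimes\dots\otimes\cC_{n_{r-1}n_r},
\]
placed in degree $-r$. For a contravariant $\cC$-module $V$ and a covariant one $W$, the bar complex
\[
B(V,W)=\bigoplus_{r,n,m}V_n\otimes B_r(n,m)\otimes W_m
\]
computes $\operatorname{Tor}^{\cC}(V,W)$.

Let $M_s$ be the affine open set where a section $s$ of $\cO(1)$ does not vanish. Then $\Gamma(M_s,P_m)=\varinjlim_l\cC_{ml}$, the transition maps being powers of $s$. Hence
\begin{equation}
\Gamma(M_s,P_\bullet)\text{ is a flat $\cC$-module},\qquad V\otimes_{\cC}\Gamma(M_s,P_\bullet)=\varinjlim_l V_l. \tag{6}
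\end{equation}

Let $N:P_n\mapsto N_n$ be a linear functor from $\cC$ to sheaves on $M$. We write $HH^r(N)$ for the cohomology of the normalized Hochschild complex
\[
C^r(N)=\prod_{n,m}\Hom_k\bigl(B_r(n,m),\Hom(P_m,N_n)\bigr).
\]

\num{1.6. Lemma.} \emph{Let $e\ge0$. Suppose that $\dim\Supp N_n\le e$ for all $n$, and that $\Ext^q(P_m,N_n)=0$ for $q>0$ and $m>n$. Then $HH^r(N)=0$ for $r>d+e$.}

\smallskip
The proof is in the Appendix.

\section{Representability of exact functors}

\num{2.1.} Let $F:D^b(M)\to D^b(X)$ be exact, and put $T=F^!F$. Thus $\Hom^j(FA,FB)=\Hom^j(A,TB)$. By Lemma 1.2, condition $(V_{-1})$ says that $T$ takes sheaves to objects with gaps. We measure what lies below the gap by the numbers
\[
e_i(F)=\max_{a\in\mathbb Z}\ \dim\Supp\cH^{-d-i}\bigl(T\cO(a)\bigr),\qquad i\ge2,
\]
where $\dim\emptyset=-\infty$. Note that $e_i(F)\le d$.

\num{2.2. Theorem.} \emph{Let $F:D^b(M)\to D^b(X)$ be an exact functor such that $\Hom^{-1}(FA,FB)=0$ for all sheaves $A,B$.}

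1) \emph{If $e_i(F)\le i+1$ for $2\le i\le d-2$, then $F\cong\Phi_E$ for some $E\in D^b(M\times X)$.}

2) \emph{If $e_i(F)\le i$ for $2\le i\le d-1$, then $E$ is unique up to isomorphism.}

\num{2.3. Corollary.} \emph{An exact functor satisfying $(V_{-1})$ and $(V_{-d})$ has a unique kernel. An exact functor satisfying $(V_{-1})$ has a kernel if $d\le3$, and a unique one if $d\le2$.}

\smallskip
Indeed, by Lemma 1.2,
\begin{equation}
(V_j)\text{ for one }j\in[-d-i,-i]\text{ implies }e_i(F)=-\infty. \tag{7}
\end{equation}

To prove the theorem, we first construct a representable functor $\Phi$ such that $\Phi^!$ and $F^!$ have the same cohomology sheaves. We then compare $\Phi$ with $F$ on sheaves, and finally on all complexes.

\num{2.4. Proposition.} \emph{Suppose there is $a_0$ such that, for all $a\ge a_0$ and $j\ge1$,
\[
\dim\Supp\cH^{-j}\bigl(T\cO(-a)\bigr)\le j+1-d.
\]
Then there are a representable functor $\Phi:D^b(M)\to D^b(X)$ and a natural isomorphism $\kappa:\cH^0F^!\to\cH^0\Phi^!$.}

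\begin{proof}
Choose $a_0<a_1<\cdots$ so that $\Ext^q(P_m,\cH^jTP_n)=0$ for $q>0$, $m>n$ and all $j$. Then
\[
\Hom^j(FP_m,FP_n)=\Hom(P_m,\cH^jTP_n)\qquad(m>n).
\]
The hypothesis and Lemma 1.6 give
\begin{equation}
HH^r(\cH^{2-r}T)=0\qquad(r\ge3). \tag{8}
\end{equation}

Let $J_n$ be a bounded below injective resolution of $FP_n$. Consider the convolution dg algebra
\[
\mathcal A=\prod_{r\ge1}\mathcal A_r,\qquad \mathcal A_r=\prod_{n<m}\Hom_k\bigl(B_r(n,m),\Hom^\bullet(J_m,J_n)\bigr).
\]
Its differential is $\partial+b$. Here $\partial$ comes from the $J_n$ and preserves the weight $r$, while $b$ comes from composition in $\cC$ and raises the weight by one. An $A_\infty$-functor on $\cC$ with values $J_n$ is an element $f=\sum f_r$ of degree one for which $\Omega=(\partial+b)f+f^2$ vanishes.

Choose $f_1$ with $\partial f_1=0$ representing $F$. Since $F$ is a functor, we can choose $f_2$ so that $\Omega_1=\Omega_2=0$. Suppose that $\Omega$ vanishes in weights less than $r$, where $r\ge3$. The identity $(\partial+b)\Omega+[f,\Omega]=0$ gives
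\[
\partial\Omega_r=0,\qquad b\Omega_r+[f_1,\Omega_r]=-\partial\Omega_{r+1}.
\]
So $\Omega_r$ defines a cocycle in $C^r(\cH^{2-r}T)$. By (8), we have $\Omega_r=bg+[f_1,g]+\partial h$ with $g\in\mathcal A_{r-1}$, $\partial g=0$ and $h\in\mathcal A_r$. Replacing $f$ by $f-g-h$ makes $\Omega$ vanish in weights up to $r$. This process does not change $f_1$, and it changes each other component at most twice. It therefore converges to an $A_\infty$-functor lifting $F|_{\cC}$.

Let $I$ be an injective resolution of $Q\in D^b(X)$. Then $\Hom^\bullet(J_\bullet,I)$ is a contravariant $A_\infty$-module over $\cC$. Its bar complex
\[
\rho(I)=B\bigl(\Hom^\bullet(J_\bullet,I),P_\bullet\bigr)
\]
is a complex of quasi-coherent sheaves on $M$, and $\rho$ is a dg functor. The filtration by $r$ is bounded below and exhaustive. By (6), its spectral sequence degenerates and gives
\[
\cH^j\rho(I)=\Hom^j(FP_\bullet,Q)\otimes_{\cC}P_\bullet=\Hom^j(P_\bullet,F^!Q)\otimes_{\cC}P_\bullet .
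\]
Evaluation maps this sheaf to $\cH^jF^!Q$. On each $M_s$ this map is the isomorphism
\[
\varinjlim_l\Hom^j(P_l,F^!Q)\cong\Gamma(M_s,\cH^jF^!Q).
\]
Thus $\cH^j\rho\cong\cH^jF^!$ naturally. In particular $\rho$ defines a quasi-functor from $D^b(X)$ to $D^b(M)$, which is representable by (C). Let $\Phi$ be its left adjoint.
\end{proof}

\num{2.5. Lemma.} \emph{Let $\Phi$ and $\kappa$ be as in Proposition 2.4, and suppose that $T\cO(-a)$ has a gap for $a\gg0$. There are morphisms $\alpha_B:\Phi B\to FB$, defined and natural on the sheaves $B$ for which $TB$ has a gap. They are invertible for $B=\cO(-a)$ with $a\gg0$. If $(V_{-1})$ holds, they are invertible for all sheaves.}

\begin{proof}
If $TB$ has a gap, then so does $\Phi^!FB$. By (4), there is a unique $\beta_B:B\to\Phi^!FB$ inducing the composite $B\to\cH^0F^!FB\to\cH^0\Phi^!FB$ of the unit and $\kappa$. It is natural in $B$. Let $\alpha_B$ be its adjoint.

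Since $\kappa$ is natural, the following square commutes for every $Q$:
\[
\begin{array}{ccc}
\Hom(FB,Q)&\xrightarrow{\ \alpha_B^*\ }&\Hom(\Phi B,Q)\\
\downarrow&&\downarrow\\
\Hom(B,\cH^0F^!Q)&\xrightarrow{\ \kappa\ }&\Hom(B,\cH^0\Phi^!Q).
\end{array}
\]
Let $Q$ run through the shifts of a classical generator of $D^b(X)$. For $B=\cO(-a)$ with $a\gg0$, all the vertical maps are bijective by (2). So the cone of $\alpha_B$ is zero.

Now assume $(V_{-1})$. By (5), $\alpha$ takes short exact sequences to morphisms of triangles. By (A), for large $j$ the map $\cH^j(\alpha_B)$ is invertible for all sheaves $B$. Suppose this holds in degree $j+1$. For a sheaf $B$, choose an exact sequence $0\to B'\to\cO(-a)^{\oplus m}\to B\to0$ with $a\gg0$. The four lemma shows that $\cH^j(\alpha_B)$ is surjective. This applies to $B'$ as well, and a second use of the four lemma shows that $\cH^j(\alpha_B)$ is injective. Descending induction finishes the proof.
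\end{proof}

\num{2.6. Proposition.} \emph{Let $F$ be an exact functor satisfying $(V_{-1})$, and let $\Phi$ be representable. Every isomorphism $\alpha:\Phi\to F$ between their restrictions to sheaves extends to an isomorphism of exact functors.}

\begin{proof}
Put $U=\Phi^!F$, and let $\beta_A:A\to UA$ be adjoint to $\alpha_A$. By Lemma 1.2, $U$ takes sheaves to objects with gaps. We first show that, for a fixed sheaf $H$,
\begin{equation}
\Hom(H,U\cO(-a))=0\qquad(a\gg0). \tag{9}
\end{equation}
Let $C=U^*H\otimes\omega_M$. For every sheaf $B$, the space $\Hom^{d+1}(B,C)$ is dual to $\Hom^{-1}(H,UB)=0$. As $d\ge1$, Lemma 1.2 gives $\cH^dC=0$. The space in (9) is dual to $\Hom^d(\cO(-a),C)$, which vanishes by (2).

Let $n\ge1$. Suppose that $\beta$ has been extended to a natural transformation on $D^{[1-n,0]}$, compatible with shifts inside this range, and that the corresponding $\alpha$ is invertible. Shifting defines $\beta$ on $D^{[-n,-1]}$. We shall extend both to $D^{[-n,0]}$.

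For $A\in D^{[-n,0]}$ and $a\gg0$, consider the two triangles
\[
A_-\xrightarrow{\iota}A\xrightarrow{\pi}H\xrightarrow{w}A_-[1],\qquad
L_a\xrightarrow{p}A\xrightarrow{u_a}A_a\xrightarrow{v}L_a[1].
\]
Here $H=\cH^0A$, $L_a=\Hom(\cO(-a),A)\otimes\cO(-a)$, and $p$ is evaluation. Both $A_-$ and $A_a$ lie in $D^{[-n,-1]}$. Let $Z\in D^{\le-1}$. Every morphism $Z\to A$ factors through $\iota$. By (2), every morphism $A\to Z$ factors through $u_a$ for $a\gg0$.

\emph{Step 1. Let $A,B\in D^{[-n,0]}$ and $a\gg0$. If $\delta:B\to UA$ vanishes on $B_-$ and $U(u_a)\delta=0$, then $\delta=0$.}

The morphism $v[-1]:A_a[-1]\to L_a$ lies in $D^{[1-n,0]}$, where $U\cong\Phi^!\Phi$. Apply Lemma 1.4 to it and take cones. We obtain $UA=A_1\oplus A_2$, where $A_1\in D^{\le-d-2}$ and $U(p)$ maps $(UL_a)^-$ into $A_1$.

The morphism $\delta$ factors through $U(p)$. By (4) and (9),
\[
\Hom\bigl(B,(UL_a)^+\bigr)=\Hom(\cH^0B,UL_a)=0.
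\]
So $\delta$ is a morphism to the summand $A_1$. As it vanishes on $B_-$, it factors through a morphism $\cH^0B\to A_1$, which is zero by (1).

\emph{Step 2. There is $\beta^a:A\to UA$ such that}
\begin{equation}
\beta^a\iota=U(\iota)\beta_{A_-},\qquad U(u_a)\beta^a=\beta_{A_a}u_a. \tag{10}
\end{equation}

Using the factorization property of the second triangle twice, write $w$ as a composite
\[
H\to N_1[1]\to N_2[2]\to A_-[1]
\]
with sheaves $N_1,N_2$. By (5), $\beta$ commutes with the first two arrows. The third is a shift of a morphism in $D^{[-n,-1]}$. So $\beta$ commutes with $w$, and we can complete $\beta_{A_-}$ and $\beta_H$ to a morphism of triangles. This gives $\beta':A\to UA$ satisfying the first equation in (10).

The difference $\beta_{A_a}u_a-U(u_a)\beta'$ vanishes on $A_-$, because $\beta$ commutes with $u_a\iota$. Write it as $\gamma\pi$ with $\gamma:H\to UA_a$. Then
\[
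U(v)\gamma\pi=\beta_{L_a[1]}\,v\,u_a=0.
\]
The map $\pi^*:\Hom(H,UL_a[1])\to\Hom(A,UL_a[1])$ is injective. Indeed, on the summand $(UL_a)^-$ its source is zero by (1). On the summand $(UL_a)^+$ its kernel is a quotient of $\Hom(A_-,(UL_a)^+)=0$. Thus $U(v)\gamma=0$, and $\gamma=U(u_a)\gamma'$ for some $\gamma':H\to UA$. Put $\beta^a=\beta'+\gamma'\pi$.

\emph{Step 3.} By Step 1, the solution of (10) is unique for all $a$ at least some $a'$. For $a\gg a'$, the morphism $u_{a'}$ factors through $u_a$. Then $\beta^a$ also solves the equations for $a'$, so $\beta^a=\beta^{a'}$. Call this morphism $\beta_A$. It commutes with all morphisms $Z\to A$ and $A\to Z$ for $Z\in D^{[-n,-1]}$.

Let $f:B\to A$ be any morphism in $D^{[-n,0]}$. The difference $\beta_Af-U(f)\beta_B$ satisfies both hypotheses of Step 1, so it is zero. Thus $\beta$ is natural on $D^{[-n,0]}$.

If $A$ lies in $D^{[1-n,0]}$ or in $D^{[-n,-1]}$, the morphism defined earlier satisfies (10); for $n=1$ this uses (5). So the new $\beta$ extends the old ones and is compatible with shifts. The five lemma for $L_a\to A\to A_a$ shows that $\alpha_A$ is invertible.

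By induction we obtain $\alpha$ on $D^{\le0}$, and by shifting on all of $D^b(M)$.
\end{proof}

\num{2.7. Proof of Theorem 2.2.} 1) \textsc{Existence.} The sheaf $\cH^{-j}(T\cO(-a))$ is zero for $1\le j\le d+1$. For $j=d+i$ with $i\ge2$, its support has dimension at most $i+1=j+1-d$. This is assumed for $i\le d-2$ and is automatic for larger $i$. Apply Proposition 2.4, Lemma 2.5 and Proposition 2.6 in turn.

2) \textsc{Uniqueness.} Let $E$ and $E'$ be kernels of $F$, and fix an isomorphism $\alpha:\Phi_E\to\Phi_{E'}$. Let $K$ be the kernel of $\Phi_E^!\Phi_{E'}\cong T$ given by (B). By (3), $\cH^jK=0$ for $-d-1\le j\le-1$, and
\[
\dim p_2(\Supp\cH^{-d-i}K)\le i\qquad(i\ge2).
\]

For $a\gg0$, the adjoint of $\alpha$ gives maps $\cO(a)\to p_{2*}(\cH^0K\otimes p_1^*\cO(a))$ that commute with multiplication by sections of $\cO(1)$. By Serre's description of sheaves through graded modules, they come from a morphism $\cO_\Delta\to\cH^0K$.

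The obstruction to lifting this morphism to $\tau_{\le0}K$ lies in $\Hom^1(\cO_\Delta,\tau_{<0}K)$. This group has a filtration whose factors are subquotients of
\[
H^p\bigl(\mathcal Ext^q(\cO_\Delta,\cH^{-d-i}K)\bigr),\qquad p+q=d+i+1,\quad i\ge2.
\]
The sheaves $\mathcal Ext^q$ here vanish for $q>d$, and their supports have dimension at most $i$. So the group is zero.

We obtain a morphism $\cO_\Delta\to K$, that is, a morphism $E\to E'$. By (4), it induces $\alpha$ on $\cO(a)$ for $a\gg0$. By (3), its cone is zero. \qed

\smallskip
The construction also applies when we only have information about points. The next statement covers, for example, every exact functor that takes skyscraper sheaves to sheaves. Its isomorphisms are not claimed to be natural in $A$.

\num{2.8. Theorem.} \emph{Let $F$ be an exact functor with $\Hom^j(F\cO_x,F\cO_y)=0$ for all closed points $x,y\in M$ and all $j<0$. Then there is $E\in D^b(M\times X)$ such that $FA\cong\Phi_EA$ for every $A\in D^b(M)$.}

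\begin{proof}
The hypothesis says that $T^*\cO_x\in D^{\le0}$ for all $x$. By Serre duality and (2), for fixed $x$ and $a\gg0$ we have $\Hom^j(\cO_x,T\cO(-a))=0$ for $j<d$. This means that $x$ lies in the open set $W_a$ where $T\cO(-a)$ has Tor-amplitude in degrees $\ge0$.

Choose $m$ sections generating $\cO(1)$. Their Koszul complex shows that $W_{a+m}\supset W_a\cap\dots\cap W_{a+m-1}$. So these intersections increase with $a$, and they cover $M$. Hence $T\cO(-a)\in D^{\ge0}$ for $a\gg0$. Proposition 2.4 and Lemma 2.5 now give a representable $\Phi$ that is naturally isomorphic to $F$ on the sheaves $\cO(-a)$, $a\gg0$.

Take a left resolution of $A$ by finite sums of these sheaves, and let $R$ be its stupid truncation in degrees $\ge-l$. Then $FR$ and $\Phi R$ are convolutions of isomorphic complexes whose terms have no negative extensions. They are isomorphic by \cite[Lemma 1.5]{O1}. By (A), for $t\ll0$ and $l$ large enough, $FA\cong\tau_{\ge t}FR\cong\tau_{\ge t}\Phi R\cong\Phi A$.
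\end{proof}

\section{Sharpness of the conditions}

\num{3.1. Theorem.} \emph{Let $M$ be any variety as in 1.1, and let $i\ge2$.}

1) \emph{If $i\le d-2$, there are a smooth projective $X$ and an exact functor $F:D^b(M)\to D^b(X)$ with no kernel.}

2) \emph{If $i\le d-1$, there are a smooth projective $X$ and an exact functor $F:D^b(M)\to D^b(X)$ with two non-isomorphic kernels.}

\emph{In each case $F$ can be chosen to have either one of the following properties:}

a) \emph{$(V_j)$ holds for all negative $j$ outside $[-d-i,-i]$;}

b) \emph{$(V_{-1})$ holds, $e_l(F)=-\infty$ for $l\ne i$, and $e_i(F)$ equals $i+2$ in case 1) and $i+1$ in case 2).}

\smallskip
We first find the Hochschild classes that we need.

\num{3.2. Lemma.} \emph{Let $1\le e\le d$. Then $\Ext^{d+e}(\cO_\Delta,\Delta_*\cN)\ne0$ for some sheaf $\cN$ with support of dimension $e$, and also for some vector bundle $\cN$.}

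\begin{proof}
Consider the local-to-global spectral sequence, whose terms are $H^p(M,\cN\otimes\Lambda^q\mathcal T_M)$. If $\dim\Supp\cN=e$, it identifies our group with $H^e(M,\cN\otimes\omega_M^{-1})$. This is nonzero for $\cN=\cO_Z(-a)$, where $Z$ is a subvariety of dimension $e$ and $a\gg0$.

For $e=d$ this $\cN$ is a vector bundle. Suppose that a vector bundle works for some $e\ge2$. Embed it as a subbundle in $V=\cO(a)^{\oplus m}$ with $a\gg0$. The spectral sequence gives $\Ext^{>d}(\cO_\Delta,\Delta_*V)=0$, so the quotient bundle works for $e-1$.
\end{proof}

\num{3.3.} Fix a sheaf $\cN$, put $N=\Delta_*\cN[d+i]$, and fix $\xi\in\Hom^2(\cO_\Delta,N)$. Define $K$ by the triangle
\[
N[1]\to K\xrightarrow{\varepsilon}\cO_\Delta\xrightarrow{\xi}N[2].
\]
From now on we work with dg enhancements.

Let $\mathcal G$ be the gluing of two copies of $D^b(M)$ along $K$. Its objects are triples $Y=(A,B,s:A\to\Phi_KB)$. The complex $\RHom(Y,Y')$ is the homotopy fibre of
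\[
\RHom(A,A')\oplus\RHom(B,B')\to\RHom(A,\Phi_KB').
\]
Orlov \cite[Theorems 4.11 and 4.15]{O2} proved that the gluing of the derived categories of two smooth projective varieties along an object of the product admits a fully faithful quasi-functor to $D^b(X)$, for some smooth projective $X$. Fix such an embedding $\mathcal G\subset D^b(X)$.

Let $\cR\subset\mathcal G$ be the triangulated subcategory of triples for which $\varepsilon s:A\to B$ is invertible. Let $G:\cR\to D^b(M)$ send a triple to $A$. The functor $G$ reflects isomorphisms. The description of $\RHom$ gives a triangle
\begin{equation}
\RHom(GY,\Phi_NGZ)\to\RHom(Y,Z)\to\RHom(GY,GZ). \tag{11}
\end{equation}
By (1), we have the following estimate for its first term:
\begin{equation}
GY\in D^{\ge p},\ GZ\in D^{\le q}\ \Longrightarrow\ \RHom(GY,\Phi_NGZ)\in D^{\le q-p-i}. \tag{12}
\end{equation}
Every sheaf $A$ lies in the image of $G$. Indeed, $\Hom^2(A,\Phi_NA)=0$, so $\Phi_KA\to A$ has a section.

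The next lemma is a variant of Neeman's construction in the appendix to \cite{RVN}.

\num{3.4. Lemma.} \emph{There is an exact functor $L:D^b(M)\to\cR$ such that $GL\cong\mathrm{id}$ as exact functors.}

\begin{proof}
A \emph{filtered object} of a pretriangulated dg category is a sequence $\cdots\to Y_n\to Y_{n+1}\to\cdots$ that is zero for $n\ll0$ and constant, with value $Y_\infty$, for $n\gg0$. Write $\gr_nY$ for the cone of $Y_{n-1}\to Y_n$. Filtered objects, with homotopy coherent morphisms, form a pretriangulated dg category.

In this category $\RHom(Y,Z)$ is an iterated extension of the complexes $\RHom(\gr_nY,\gr_mZ)$ with $m\le n$. The cone of $\RHom(Y,Z)\to\RHom(Y_\infty,Z_\infty)$ is an iterated extension of those with $m>n$. Both statements follow from the case where $Y$ and $Z$ each have a single graded piece.

Call a filtered object $Y$ of $\cR$ \emph{pure} if $G\gr_nY\in D^{[n,n]}$ for all $n$. Call it \emph{almost pure} if $G\gr_nY\in D^{[n-1,n]}$ for all $n$. If $Y$ is almost pure and $Z$ is pure, then both maps
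\begin{equation}
\Hom(Y,Z)\to\Hom(GY,GZ)\to\Hom(GY_\infty,GZ_\infty) \tag{13}
\end{equation}
are bijective. For the first, (12) shows that the fibre of the map of complexes lies in $D^{\le1-i}\subset D^{\le-1}$. For the second, the cone lies in $D^{\ge1}$.

Every $A\in D^b(M)$ is isomorphic to $GY_\infty$ for a pure $Y$. Indeed, suppose that $\tau_{\le n-1}A$ has been lifted to $Y_{n-1}$. Lift the sheaf $\cH^nA$ to $\cR$. By (12), the attaching morphism $\cH^nA[-n-1]\to\tau_{\le n-1}A$ lifts too, and we take its cone for $Y_n$.

So $Y\mapsto GY_\infty$ is an equivalence from pure objects to $D^b(M)$. Let $A\mapsto\tilde A$ be a quasi-inverse, and put $LA=\tilde A_\infty$.

If $Y$ is pure, then so is the object $Y\langle1\rangle$ with terms $Y_{n+1}[1]$. The natural morphism $Y[1]\to Y\langle1\rangle$ is the identity at $\infty$. The unique isomorphism $\widetilde{A[1]}\cong\tilde A\langle1\rangle$ lifting the identity of $A[1]$ defines a natural isomorphism $L(A[1])\cong(LA)[1]$.

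Finally, let $A\to B\to C\to A[1]$ be a distinguished triangle. The cone $Y$ of $\tilde A\to\tilde B$ is almost pure. Choose an isomorphism $GY_\infty\to C$ compatible with the two triangles. By (13), it lifts to $\gamma:Y\to\tilde C$, and the diagram
\[
\begin{array}{ccccc}
\tilde B&\to&Y&\to&\tilde A[1]\\
\|&&\downarrow{\scriptstyle\gamma}&&\downarrow\\
\tilde B&\to&\tilde C&\to&\tilde A\langle1\rangle
\end{array}
\]
commutes. Since $G$ reflects isomorphisms, $\gamma_\infty$ is invertible. So $L$ takes our triangle to a distinguished one.
\end{proof}

\num{3.5. Proof of Theorem 3.1.} Let $L$ be any exact functor with $GL\cong\mathrm{id}$. Let $F$ be its composite with $\cR\subset D^b(X)$. For sheaves $A,B$ and $j<0$, the triangle (11) gives
\[
\Hom^j(FA,FB)\cong\Hom^{j+d+i}(A,B\otimes\cN).
\]
If $\cN$ is a vector bundle, this proves a).

For any $\cN$, it proves $(V_{-1})$. Take $B=\cO(a)$ and $A=\cO(-b)$ with $b\gg0$. We find that the only nonzero cohomology sheaf of $TB$ in negative degree is $\cH^{-d-i}$, and that it has the Hilbert polynomial of $B\otimes\cN$. So $e_i(F)=\dim\Supp\cN$, and $e_l(F)=-\infty$ for $l\ne i$.

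By (C), a quasi-functor $D^b(M)\to\cR$ is a triple $(E_1,E_2,s:E_1\to K\circ E_2)$ with $\varepsilon s$ invertible. Here $E_1,E_2\in D^b(M\times M)$, and $\circ$ is composition of kernels.

1) Take $\cN$ from Lemma 3.2 with $e=i+2$, take $\xi\ne0$, and take $L$ from Lemma 3.4. Suppose that $F$ is representable. Then $L$ is induced by a triple $(E_1,E_2,s)$. Since $\Phi_{E_1}\cong GL\cong\mathrm{id}$, uniqueness of the kernel of the identity gives $E_2\cong E_1\cong\cO_\Delta$. Hence $s$ yields a section of $\varepsilon$, which contradicts $\xi\ne0$.

2) Take $\cN$ from Lemma 3.2 with $e=i+1$, and choose a nonzero $\zeta:\cO_\Delta\to N[1]$. Take $\xi=0$, so that $K=\cO_\Delta\oplus N[1]$. Consider the two triples with $E_1=E_2=\cO_\Delta$ and with $s=(1,0)$ and $s=(1,\zeta)$. An isomorphism between them would give an automorphism $g$ of $\cO_\Delta$ with $\zeta g=0$, which is impossible. By (C), they define non-isomorphic kernels on $M\times X$.

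Both triples induce exact sections of $G$. By (11) and (12), $G$ is bijective on morphisms between lifts of sheaves. So the two functors are isomorphic on sheaves, and by Proposition 2.6 they are isomorphic. \qed

\smallskip
Combining Theorem 2.2, the implication (7) and Theorem 3.1, we obtain the criterion announced in the Introduction.

\num{3.6. Theorem.} \emph{Fix $M$, and let $S$ be a set of negative integers containing $-1$. Consider the exact functors $F:D^b(M)\to D^b(X)$, for all smooth projective $X$, that satisfy $(V_j)$ for every $j\in S$.}

1) \emph{All of them are representable if and only if $S$ meets $[-d-i,-i]$ for every $i$ with $2\le i\le d-2$.}

2) \emph{Each of them has exactly one kernel, up to isomorphism, if and only if $S$ meets $[-d-i,-i]$ for every $i$ with $2\le i\le d-1$.}

\smallskip
For example, $S=\{-1,\dots,-w\}$ with $w\ge1$ forces existence exactly when $w\ge d-2$. It forces existence and uniqueness exactly when $w\ge d-1$.

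\section*{Appendix}

We prove Lemma 1.6 by passing to the Serre dual complex, which can be computed locally on $M$.

Let $I$ be the minimal injective resolution of $\omega_M[d]$. Its term $I^{-p}$ is the direct sum of the injective hulls of the residue fields at the points of dimension $p$. Put $D_n=\mathcal Hom(N_n,I)$. This is a complex of flasque quasi-coherent sheaves in degrees $[-e,0]$, contravariant in $P_n$. Form the total complex of sheaves
\[
\mathcal B=\bigoplus_{r,n,m}(D_n\otimes_{\cO_M}P_m)\otimes_kB_r(n,m),
\]
using the bar differential.

We claim that $\mathcal B$ has no cohomology below degree $-d-e$. Let $R=\Gamma(M_s,\cO)$, and consider the complex of $R\otimes_kR$-modules
\[
\mathcal B'=B\bigl(\Gamma(M_s,D_\bullet),\Gamma(M_s,P_\bullet)\bigr).
\]
By (6), its cohomology lies in degrees $[-e,0]$. For an $R$-module $D$ and a projective $R$-module $P$, we have
\[
\operatorname{Tor}^{R\otimes R}_q(D\otimes_kP,R)=\operatorname{Tor}^R_q(D,P)=0\qquad(q>0).
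\]
Hence $\Gamma(M_s,\mathcal B)=\mathcal B'\otimes_{R\otimes R}R$ computes the derived tensor product. Since $R$ is smooth, it has flat dimension $d$ over $R\otimes_kR$. The claim follows.

The terms of $\mathcal B$ are flasque, and $M$ has finite cohomological dimension. So $\Gamma(M,\mathcal B)$ computes hypercohomology, and it too has no cohomology below degree $-d-e$.

By Serre duality, $\Gamma(M,D_n\otimes P_m)$ computes the dual of $\RHom(P_m,N_n)$. For $m>n$ its only cohomology is $\Hom(P_m,N_n)^*$, in degree zero. The summands of $\Gamma(M,\mathcal B)$ with $r=0$ form a subcomplex in degrees $[-e,0]$. The quotient by this subcomplex is therefore quasi-isomorphic to the chain complex
\[
C_r=\bigoplus_{n<m}\Hom(P_m,N_n)^*\otimes B_r(n,m),\qquad r\ge1.
\]
The long exact sequence shows that $H_r(C_\bullet)=0$ for $r>\max(d+e,e+1)=d+e$. The linear dual of $C_\bullet$ is $C^{\ge1}(N)$. Since $r>d+e$ implies $r\ge2$, we conclude that $HH^r(N)=0$ for $r>d+e$. \qed

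\begin{thebibliography}{RVN}

\bibitem[Ba]{Ba} M. Ballard, \emph{Equivalences of derived categories of sheaves on quasi-projective schemes}, arXiv:0905.3148.

\bibitem[BV]{BV} A. Bondal, M. Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003).

\bibitem[CW]{CW} A. C\u{a}ld\u{a}raru, S. Willerton, \emph{The Mukai pairing, I: a categorical approach}, New York J. Math. 16 (2010).

\bibitem[CS1]{CS1} A. Canonaco, P. Stellari, \emph{Twisted Fourier--Mukai functors}, Adv. Math. 212 (2007).

\bibitem[CS2]{CS2} A. Canonaco, P. Stellari, \emph{Non-uniqueness of Fourier--Mukai kernels}, Math. Z. 272 (2012).

\bibitem[Ka]{Ka} Y. Kawamata, \emph{Equivalences of derived categories of sheaves on smooth stacks}, Amer. J. Math. 126 (2004).

\bibitem[LO]{LO} V. Lunts, D. Orlov, \emph{Uniqueness of enhancement for triangulated categories}, J. Amer. Math. Soc. 23 (2010).

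\bibitem[LS]{LS} V. Lunts, O. Schn\"urer, \emph{New enhancements of derived categories of coherent sheaves and applications}, J. Algebra 446 (2016).

\bibitem[Ola]{Ol} N. Olander, \emph{Orlov's theorem in the smooth proper case}, arXiv:2006.15173.

\bibitem[Or1]{O1} D. Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997).

\bibitem[Or2]{O2} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).

\bibitem[Pe]{Pe} F. Peng, \emph{Equivalences of derived categories of sheaves on tame stacks}, arXiv:2405.19676.

\bibitem[RRV]{RRV} T. Raedschelders, A. Rizzardo, M. Van den Bergh, \emph{New examples of non-Fourier--Mukai functors}, Compos. Math. 158 (2022).

\bibitem[RVN]{RVN} A. Rizzardo, M. Van den Bergh, with an appendix by A. Neeman, \emph{An example of a non-Fourier--Mukai functor between derived categories of coherent sheaves}, Invent. Math. 216 (2019).

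\bibitem[To]{To} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

\bibitem[Vo]{Vo} V. Vologodsky, \emph{Triangulated endofunctors of the derived category of coherent sheaves which do not admit DG liftings}, Arnold Math. J. 5 (2019).

\end{thebibliography}
\end{document}
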